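# From antibunching to giant bunching in an incoherently pumped spinor polariton condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that light from an incoherently pumped spinor polariton condensate can be given any value of $g^{(2)}(0)$ between zero and infinity, however weakly two polaritons interact. Only a polarization analyzer and a spectral filter are needed. From the nonlinear quantum master equation of a polarization-pinned condensate of $N_0$ particles, we derive $g^{(2)}(\tau)$ on the whole Poincaré sphere with a proven error $O(N_0^{-1/2})$. In this limit one ratio $R$, of the pair-creation rate to the noise rate, fixes what any filter can achieve. For $R\le1$ the light is classical and $1\le g^{(2)}(0)\le3$. For $R>1$ the attainable values are exactly $(4R-2)/(R^2+2R-1)<g^{(2)}(0)<2+R^2$.

---

The second-order correlation function sorts light sources by their noise. Coherent light has $g^{(2)}(0)=1$, thermal light has $g^{(2)}(0)=2$, and values below one have no classical explanation. Incoherently pumped lasers readily exceed the thermal value through mode competition [1]. The opposite direction is harder: quiet pumping gives sub-Poissonian light [2], but $g^{(2)}(0)$ of a bright beam remains very close to one. Strong correlations from a weak nonlinearity are usually obtained by interference with a resonant laser, as in the unconventional photon blockade [3–5]. This is an interference between a coherent amplitude and squeezed fluctuations [6–8]. Cancelling the coherent amplitude has recently been predicted to give $g^{(2)}(0)=135$, and more at weaker drive, in four coherently driven Kerr modes [9].

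Exciton-polariton condensates [10] combine incoherent pumping with a polarization-dependent nonlinearity. Baryshev *et al.* [11] measured the polarization-resolved correlations of a trapped condensate and tuned $g^{(2)}(0)$ from one to about $2.4$. They modelled the data with stochastic mean-field equations and left a density-matrix treatment open. Xu, Liew and Rubo [12] solved a spinor master equation numerically, for few particles and an interaction comparable to the linewidth. They found $g^{(2)}(\tau)<1$ at some delays, without sub-Poissonian statistics. Antibunching under incoherent pumping has been predicted for a mode whose two-particle interaction exceeds its linewidth [13], and for partially pumped atomic ensembles [14]. These results leave open whether a large, weakly interacting condensate can emit strongly antibunched light with no resonant laser.

In this work we show that it can, and we find the exact limits of the effect. The condensate scatters pairs into the orthogonal polarization and also serves as their phase reference. Gain noise normally hides the pair correlations, but most of that noise is spectrally separated from the condensate line. We prove that a filter recovers nonclassical statistics if and only if pair creation is faster than the injection of noise, and we optimize over all filters and analyzers. The Gaussian approximation is derived here rather than assumed. All proofs are in the Supplemental Material (SM).

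We consider a trapped condensate under linearly polarized, nonresonant, continuous excitation. Let $a$ and $b$ be the lower and upper linearly polarized modes, split by the birefringence $\delta$, and let $N=n_a+n_b$. The pseudospin is defined by $S_1=(n_a-n_b)/2$ and $S_2+iS_3=a^\dagger b$, so that $2S_3=n_+-n_-$ is the imbalance of the circular components. With $\hbar=1$ and $\mathcal D[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$, the master equation is

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_{o=a,b}\Big(\Gamma\mathcal D[o]+\mathcal D[o^\dagger\sqrt{\gamma_N}]\Big)\rho+\frac{\kappa_\downarrow}{N_0}\mathcal D[a^\dagger b]\rho+\frac{\kappa_\uparrow}{N_0}\mathcal D[b^\dagger a]\rho, \tag{1}
$$

$$
H=\delta n_b+\alpha S_3^2+\tfrac14(\alpha_1+\alpha_2)N^2-\tfrac12\alpha_1N,\qquad \alpha=\alpha_1-\alpha_2 . \tag{2}
$$

Here $\alpha_1$ and $\alpha_2$ are the same-spin and opposite-spin interaction constants, and $\Gamma$ is the loss rate. The reservoir supplies a saturable gain $\gamma_N=\Gamma(N_0+N_s)/(N+N_s)$, with integer $N_s$, so the pump power is $P/P_{th}=1+N_0/N_s$. The gain is the same for both polarizations, as it nearly is in the fit of Ref. [11]. The last two terms describe energy relaxation and thermal excitation between the modes.

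We let $N_0\to\infty$ with $\Gamma$, $\delta$, $\kappa_{\downarrow,\uparrow}$, $P/P_{th}$ and $\alpha_{1,2}N_0$ fixed. The interaction per pair of particles therefore tends to zero. Define

$$
\lambda=\frac{\alpha N_0}{2},\quad G=\Gamma+\kappa_\uparrow,\quad R=\frac{\lambda}{G},\quad \kappa=\kappa_\downarrow-\kappa_\uparrow,\quad \Delta=\delta+\lambda,\quad z=\frac\kappa2+i\Delta . \tag{3}
$$

The rate $\lambda$ governs the process $aa\to bb$, and $G$ is the rate of incoherent scattering into $b$. We work throughout in the pinned regime

$$
\kappa>0,\qquad \delta>2\lambda>0, \tag{4}
$$

where the pseudospin has no self-trapped states.

An analyzer selects a mode $c=xA+yb$, where $A=a/\sqrt{N_0}$ and $|x|^2+|y|^2=1$. Up to normalization, this covers every point of the Poincaré sphere. The emitted field $c_{\rm out}$ then passes through a causal filter,

$$
f(t)=\int_0^\infty h(t')\,c_{\rm out}(t-t')\,dt',\qquad \hat h(\omega)=\int_0^\infty h(t)e^{i\omega t}dt . \tag{5}
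$$

Frequencies are measured from the condensate line $\omega_0=(\alpha_1+\alpha_2)N_0/2$. We allow any filter that is independent of $N_0$, has $|h(t)|\le Ce^{-\mu t}$ for some $\mu>0$, and transmits some of that line, $\hat h(0)\ne0$. We write $g^{(2)}(\tau)$ for the normalized intensity correlation of $f$ [15].

*Our first result* is the complete polarization tomography of this correlation. In every stationary state of Eq. (1), for each filter and delay, and uniformly over analyzers,

$$
g^{(2)}(\tau)=1+\frac{2|\beta|^2\,{\rm Re}\,n(\tau)+2\,{\rm Re}[\beta^{*2}m(\tau)]+|n(\tau)|^2+|m(\tau)|^2}{[\,|\beta|^2+n(0)\,]^2}+O(N_0^{-1/2}). \tag{6}
$$

Here $\beta=\hat h(0)x/y$, with $y=0$ understood as a limit, and

$$
n(\tau)=\int\frac{d\omega}{2\pi}|\hat h(\omega)|^2I(\omega)e^{-i\omega\tau},\qquad m(\tau)=\int\frac{d\omega}{2\pi}\hat h(\omega)\hat h(-\omega)K(\omega)e^{-i\omega\tau}. \tag{7}
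$$

The emission and pair spectra of the weak polarization are

$$
I(\omega)=\frac{G[\kappa^2/4+(\Delta+\omega)^2+\lambda^2]+\kappa\lambda^2}{|d(\omega)|^2},\qquad K(\omega)=\frac{i\lambda(z^{*2}+2Gz^*+\omega^2+\lambda^2)}{|d(\omega)|^2}, \tag{8}
$$

with $d(\omega)=|z|^2-\lambda^2-\omega^2-i\kappa\omega$. Pair generation in an orthogonal polarization is known from driven Kerr media [16], and four-wave-mixing features of polarization noise are known from surface-emitting lasers [17]. What must be established here is that the free-running condensate stays pinned and acts as a phase reference to all orders of correlation.

The analyzer sets $\beta$ to any complex value, so the optimization over analyzers is the known one for displaced Gaussian states [6]. Put $r=|m(0)|/n(0)$, $u=|\beta|^2/n(0)$ and $\vartheta=\arg[\beta^{*2}m(0)]$. The limit of Eq. (6) is then

$$
g^{(2)}(0)=1+\frac{2u(1+r\cos\vartheta)+1+r^2}{(1+u)^2}. \tag{9}
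$$

For $r\le1$ the numerator lies between $0$ and $4u+2$, so $1\le g^{(2)}(0)\le3$. For $r>1$ the values fill the interval

$$
\frac{4r-2}{r^2+2r-1}\le g^{(2)}(0)\le 2+r^2 . \tag{10}
$$

The maximum is at $u=0$. The minimum is at $\vartheta=\pi$ and $u=r(r+1)/(r-1)$. The interval widens strictly as $r$ grows.

The problem is thus to make $r$ large. Without a filter, $r>1$ requires $\kappa>6G$ (see SM), a relaxation much faster than the cavity decay. The obstacle is the gain noise stored in the polarization resonance at $\omega\simeq\pm\sqrt{\delta(\delta+2\lambda)}$. Frequency by frequency, however, the spectra obey

$$
|K(\omega)|^2-I(\omega)I(-\omega)=\frac{\lambda^2-G^2}{|d(\omega)|^2}. \tag{11}
$$

The sign of this expression depends on neither the birefringence nor the damping.

*Our second result* gives the exact reach of all analyzers and filters as $N_0\to\infty$. If $R\le1$, all normally ordered moments of the filtered light are those of a classical field, and $1\le g^{(2)}(0)\le3$. If $R>1$, the set of attainable values is exactly

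$$
\boxed{\ \frac{4R-2}{R^2+2R-1}<g^{(2)}(0)<2+R^2\ } \tag{12}
$$

The threshold for antibunching is therefore $(\alpha_1-\alpha_2)N_0=2G$. It involves the collective interaction energy, not the interaction of one pair.

Equation (12) covers the whole positive axis as $R$ grows. Given any target $g>0$, choose $R$ and a filter for which $g$ lies strictly inside the interval (10). For all large $N_0$, the exact $g^{(2)}(0)$ then takes values on both sides of $g$. It is continuous on the Poincaré sphere, so some analyzer gives exactly $g$.

The filter also sets the duration of the antibunching. For a narrow etalon, $h=e^{-Bt}$ with $B\to0$, both $n(\tau)/n(0)$ and $m(\tau)/m(0)$ tend to $E=e^{-B|\tau|}$. At the optimal analyzer,

$$
1-g^{(2)}(\tau)=\frac{E\,[\,2r(r+1)-(1+r^2)E\,]}{(1+u)^2}. \tag{13}
$$

This decreases monotonically with $|\tau|$, without oscillations at the mode splitting.

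As an example, take $\lambda=10G$, $\delta=30G$ and $\kappa=G/10$. Unfiltered light has $r\simeq0.26$, and no analyzer gives antibunching. Two etalons in series, each of half-width $G$, give $r\simeq8.6$. The analyzer alone then tunes the limiting $g^{(2)}(0)$ from $0.36$ to $75$.

For a polariton lifetime of $270$ ps [18] and thermal rates $\kappa_{\downarrow,\uparrow}$ at $4$ K, these ratios correspond to $G\simeq3.4\ \mu$eV, $\alpha N_0\simeq68\ \mu$eV and $\delta\simeq100\ \mu$eV. The fluxes at the two extremes are about $8\times10^6\eta$ and $7\times10^5\eta$ photons per second, where $\eta$ is the collected fraction of the loss. They do not decrease as the two-particle interaction is weakened. The cost is polarization purity: the antibunching point lies only $0.05/\sqrt{N_0}$ rad from the crossed position of the analyzer.

These are predictions for Eq. (1), and we have not computed the constant in the error term. The model assumes a fast, polarization-independent reservoir and Markovian relaxation. White noise in the reservoir spin, $(\sigma/N_0)\mathcal D[2S_3]$, moves the threshold to $\lambda^2>G(G+2\sigma)$ (see SM). The switching and limit cycles of Ref. [11] lie outside our regime. A rough estimate from the parameters fitted there gives $R\lesssim0.1$, so a denser or longer-lived condensate is needed.

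In conclusion, we have extended the tuning range of a spinor polariton condensate from the coherent-to-super-thermal interval to all positive values of $g^{(2)}(0)$. Neither a resonant drive nor a strong two-particle interaction is required. The onset of nonclassical emission and the best performance of any linear filter both follow from the single ratio $R$.

## References

1. H. A. M. Leymann *et al.*, Phys. Rev. A **87**, 053819 (2013).
2. S. Machida, Y. Yamamoto and Y. Itaya, Phys. Rev. Lett. **58**, 1000 (1987).
3. T. C. H. Liew and V. Savona, Phys. Rev. Lett. **104**, 183601 (2010).
4. H. J. Snijders *et al.*, Phys. Rev. Lett. **121**, 043601 (2018).
5. O. Bleu, J. Levinsen and M. M. Parish, Phys. Rev. B **104**, 035304 (2021).
6. M.-A. Lemonde, N. Didier and A. A. Clerk, Phys. Rev. A **90**, 063824 (2014).
7. M. Van Regemortel, S. Ravets, A. Imamoglu, I. Carusotto and M. Wouters, arXiv:1712.08012.
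8. E. Zubizarreta Casalengua, J. C. López Carreño, F. P. Laussy and E. del Valle, arXiv:2004.11885.
9. Y. Wang, X. Zheng, T. C. H. Liew and Y. D. Chong, arXiv:2605.29596.
10. J. Kasprzak *et al.*, Nature **443**, 409 (2006).
11. S. Baryshev *et al.*, Phys. Rev. Lett. **128**, 087402 (2022); arXiv:2012.02774.
12. H. Xu, T. C. H. Liew and Y. G. Rubo, arXiv:2310.16166.
13. S. Ghosh and T. C. H. Liew, arXiv:1805.03377.
14. O. Chelpanova, M. Stefanini, D. Sarenac, T. Thomay and J. Marino, arXiv:2604.26117.
15. E. del Valle *et al.*, Phys. Rev. Lett. **109**, 183601 (2012).
16. L. Boivin and H. A. Haus, Opt. Lett. **21**, 146 (1996).
17. M. P. van Exter, A. Al-Remawi and J. P. Woerdman, Phys. Rev. Lett. **80**, 4875 (1998).
18. Y. Sun *et al.*, Phys. Rev. Lett. **118**, 016602 (2017).
19. L. M. Narducci *et al.*, Phys. Rev. A **11**, 973 (1975).
20. P. D. Drummond and C. W. Gardiner, J. Phys. A **13**, 2353 (1980).
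21. C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

---

# Supplemental Material

Throughout, $C$ denotes a positive constant that may change from line to line. It may depend on the fixed parameters, the filter and the order of a moment. It never depends on $N_0$ or on the analyzer.

## S1. Pinning of the pseudospin

We first prove that, for every $k$ and all large $N_0$, each stationary state satisfies

$$
\langle|N-N_0|^k\rangle\le CN_0^{k/2},\qquad \langle n_b^k\rangle\le C. \tag{S1}
$$

The total number is an autonomous birth–death process with rates $\gamma_N(N+2)$ and $\Gamma N$. Its stationary law obeys

$$
\frac{p_{N+1}}{p_N}=\frac{N+2}{N+1}\,\frac{N_0+N_s}{N+N_s}.
$$

Thus $N+N_s-1$ is a Poisson variable of mean $N_0+N_s$, restricted to $N\ge0$ and reweighted by $N+1$. This gives the first bound. Each number sector is finite-dimensional, so time-averaging a state with this law also shows that a stationary state exists.

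For the second bound we use spin coherent states [19]. Let $P_N(\mathbf s)$ project on $N$ particles polarized along the unit vector $\mathbf s$. Write $\nabla$ for the tangential gradient on the sphere and $\boldsymbol\ell=\mathbf s\times\nabla$. With sums over $o=a,b$,

$$
\begin{aligned}
i[S_j,P_N]&=-\ell_jP_N, &\{S_j,P_N\}&=(Ns_j+\nabla_j)P_N,\\
\sum_o oP_{N+1}o^\dagger&=(N+1)P_N, &\sum_o o^\dagger P_{N-1}o&=(N+1)P_N+N^{-1}\nabla^2P_N .
\end{aligned}\tag{S2}
$$

These identities are rotationally covariant and can be checked at a pole.

For a smooth function $\phi$, define $T[\phi]=\bigoplus_N(N+1)\int\phi P_N\,d\Omega/4\pi$. Then $\langle T[\phi]\rangle=\mathbb E\,\phi$, the average over the Husimi distribution of $(N,\mathbf s)$, which is a true probability distribution. Integration by parts gives

$$
i[S_j,T[\phi]]=T[\ell_j\phi],\qquad \{S_j,T[\phi]\}=T[q_j\phi],\qquad q_j=(N+2)s_j-\nabla_j .
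$$

By Eq. (S2), the gain does not change $T[\phi]$, and the loss contributes $\Gamma\nabla^2\phi/(N+1)$. For the relaxation terms we use

$$
\mathcal D^\dagger[S_2\pm iS_3]X=-\tfrac12\sum_{j=2,3}[S_j,[S_j,X]]\pm\tfrac12\big(\{S_3,i[S_2,X]\}-\{S_2,i[S_3,X]\}\big).
$$

Since $s_3\ell_2-s_2\ell_3=\nabla_1$, we obtain exactly $\mathcal L^\dagger T[\phi]=T[\mathcal G\phi]$, where $\mathcal G=\mathcal V+\mathcal A/N_0$ and

$$
\begin{aligned}
\mathcal V&=-\delta\ell_1+v\big(2\lambda s_3\ell_3+\tfrac\kappa2\nabla_1\big),\qquad v=(N+2)/N_0,\\
\mathcal A&=\frac{\Gamma N_0}{N+1}\nabla^2-2\lambda\nabla_3\ell_3+\frac{\kappa_\downarrow+\kappa_\uparrow}{2}(\ell_2^2+\ell_3^2)+\frac\kappa2(\nabla_2\ell_3-\nabla_3\ell_2).
\end{aligned}\tag{S3}
$$

The diffusion matrix in $\mathcal A$ need not be positive. We use only the positivity of the Husimi distribution and the stationarity condition $\mathbb E\,\mathcal G\phi=0$.

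Put $\theta=2\lambda/\delta<1$ and $w=1-s_1^2$. Our test function is the scaled polarization energy $e=(1-s_1)/2+\theta s_3^2/4$. Direct differentiation gives

$$
\mathcal Ve=(v-1)\lambda s_2s_3-\frac{v\kappa}{4}\,(w+\theta s_1s_3^2). \tag{S4}
$$

Because $\theta<1$, there is a fixed window $|v-1|\le v_0<1/2$ in which $\mathcal Ve\le-w/C$. In this window the coefficients of $\mathcal A$ are uniformly smooth. Also $|\nabla e|^2\le Cw$, so for $k\ge2$

$$
\mathcal Ge^k=ke^{k-1}\mathcal Ge+O(e^{k-2}w/N_0). \tag{S5}
$$

The drift vanishes at the unstable pole $s_1=-1$, so we must check that noise removes probability from it. At this pole $\nabla e=0$. In the coordinates $(s_2,s_3)$, the second-order part of $\mathcal A$ there is $[\Gamma N_0/(N+1)+\kappa_\uparrow]\nabla^2+2\lambda\partial_2\partial_3$. Hence, at the pole,

$$
\mathcal Ae=-\Big(1-\frac\theta2\Big)\Big(\frac{\Gamma N_0}{N+1}+\kappa_\uparrow\Big)<0 .
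$$

Smoothness then gives $\mathcal Ae\le-1/C+Cw$ on the hemisphere $s_1\le0$, where also $e\ge1/2$. On the other hemisphere, $w/4\le e\le w$. For large $N_0$, Eq. (S5) therefore yields

$$
\mathcal Ge^k\le
\begin{cases}
-1/(CN_0), & s_1\le0,\\
-e^k/C+CN_0^{-k}, & s_1>0 .
\end{cases}\tag{S6}
$$

In the second line we absorbed a term of order $e^{k-1}/N_0$ by Young's inequality.

Outside the window, $|\mathcal Ge^k|\le C(1+N/N_0)$. By the first bound in Eq. (S1), that region contributes less than any power of $1/N_0$. Averaging Eq. (S6) gives

$$
\mathbb E[e^k;\,s_1>0]+N_0^{-1}\,{\rm Prob}(s_1\le0)\le CN_0^{-k}.
$$

Using this for $k$ and $k+1$, we find $\mathbb E\,e^k\le CN_0^{-k}$. Finally, $e\ge(1-s_1)/2$, and a beta integral gives

$$
T\Big[\Big(\frac{1-s_1}{2}\Big)^k\Big]=\frac{(n_b+1)\cdots(n_b+k)}{(N+2)\cdots(N+k+1)}.
$$

Inside the window this bounds $\langle n_b^k\rangle$, and outside it we use $n_b\le N$. This proves Eq. (S1).

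## S2. Correlations of the filtered emission

We now prove Eq. (6), working in the frame rotating at $\omega_0$. Put $\varepsilon=(|N-N_0|+1)/N_0$ and $W=1+n_b+N/N_0$.

Call an operator *small* if it is a finite sum of terms, each of which shifts $(n_a,n_b)$ by a fixed amount and has matrix elements bounded by $C\varepsilon W^j$ for some $j$. For one such term $Y$, the operator $Y^\dagger Y$ is diagonal, and Eq. (S1) gives

$$
\langle(Y^\dagger Y)^2\rangle^{1/4}\le CN_0^{-1/2}. \tag{S7}
$$

A small operator stays small when multiplied by a polynomial in $A,A^\dagger,b,b^\dagger$. Both $[A,A^\dagger]=1/N_0$ and $A^\dagger A-1$ are small.

The *charge* of a polynomial $X$ is the amount by which it changes $N$. Let $\bar X(b^+,b)$ be the normally ordered symbol obtained by setting $A=A^\dagger=1$. Two polynomials with the same charge and the same symbol differ by a small operator.

We claim that, up to a small operator, $\mathcal L^\dagger X$ is a polynomial of the same charge with symbol $\mathcal L_0\bar X$, where

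$$
\mathcal L_0=(-zb+i\lambda b^+)\partial_b+(-z^*b^+-i\lambda b)\partial_{b^+}+G\,\partial_b\partial_{b^+}+\frac{i\lambda}{2}(\partial_b^2-\partial_{b^+}^2). \tag{S8}
$$

There are four contributions to check.

1. The interaction is $\alpha S_3^2=\frac\lambda2(2A^\dagger An_b+N/N_0-A^{\dagger2}b^2-A^2b^{\dagger2})$. Up to small terms it acts as $\lambda n_b-\frac\lambda2(b^2+b^{\dagger2})$.

2. The remaining function of $N$ in the rotating-frame Hamiltonian is $\frac14(\alpha_1+\alpha_2)(N-N_0)^2-\frac12\alpha_1N$. Its commutator with $X$ is small.

3. The relaxation terms are $\kappa_\downarrow\mathcal D[A^\dagger b]+\kappa_\uparrow\mathcal D[Ab^\dagger]$. Up to small terms they act as $\kappa_\downarrow\mathcal D[b]+\kappa_\uparrow\mathcal D[b^\dagger]$.

4. Between sectors $N$ and $N'$, the gain acts on $X$ as
$$
\sqrt{\gamma_N\gamma_{N'}}\sum_o\mathcal D^\dagger[o^\dagger]X-\tfrac12(\sqrt{\gamma_N}-\sqrt{\gamma_{N'}})\big[(N+2)\sqrt{\gamma_N}-(N'+2)\sqrt{\gamma_{N'}}\big]X .
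$$
Since $|\sqrt{\gamma_N}-\sqrt{\gamma_{N'}}|\le C/N_0$ and $|\gamma_N-\Gamma|\le C\varepsilon$, it equals gain at the constant rate $\Gamma$ up to a small operator. Its drift then cancels that of the loss, leaving $\Gamma\partial_b\partial_{b^+}$ and a term of order $1/N_0$.

Adding these contributions gives Eq. (S8). This operator generates the positive-$P$ process [20]

$$
\dot b=-zb+i\lambda b^++\xi,\qquad \dot b^+=-z^*b^+-i\lambda b+\xi^+ . \tag{S9}
$$

Its Gaussian white noises have strengths $\langle\xi\xi^+\rangle=G$, $\langle\xi\xi\rangle=i\lambda$ and $\langle\xi^+\xi^+\rangle=-i\lambda$. The drift eigenvalues are $-\kappa/2\pm i\sqrt{\Delta^2-\lambda^2}$. On polynomials of bounded degree, $\mathcal L_0$ is triangular in the degree. It therefore has a simple zero eigenvalue, belonging to the constants, and all its other eigenvalues have negative real part.

We next pass to the emitted light. Normalize the output as $c_{\rm out}=c+c_{\rm in}/\sqrt{\eta\Gamma}$, with vacuum input. Fix a time $t_1$ and a kernel with $|k(t)|\le Ce^{\mu t}$ for $t\le t_1$, and define

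$$
F(t)=\int_{-\infty}^tk(t')c_{\rm out}(t')\,dt',\qquad M_{pq}[X]=\langle F^{\dagger p}XF^q\rangle .
$$

Here $X$ is evaluated at time $t$ and has charge $q-p$. By input–output theory [21], $F(t)$ and $F^\dagger(t)$ commute with all cavity operators at time $t$, and

$$
\dot M_{pq}[X]=M_{pq}[\mathcal L^\dagger X]+qk\,M_{p,q-1}[Xc]+pk^*M_{p-1,q}[c^\dagger X]. \tag{S10}
$$

The commutator $\nu(t)=[F,F^\dagger]$ is a number, nondecreasing in $t$ and at most $Ce^{2\mu t}$. The kernel may first be cut off at an early time, since no estimate below depends on that cutoff.

Let $U_p=M_{pp}[1]$. Because $F^\dagger F/\nu$ is a number operator, $\langle(F^\dagger F)^p\rangle\le C(U_p+\nu^p)$. Apply the Cauchy–Schwarz inequality to Eq. (S10), followed by Hölder's inequality for the commuting operators $F^\dagger F$ and $c^\dagger c$:

$$
\dot U_p\le2p|k|\,U_p^{1/2}\,\langle(F^\dagger F)^p\rangle^{(p-1)/2p}\,\langle(c^\dagger c)^p\rangle^{1/2p}\le C|k|\,(U_p+\nu^p)^{1-1/2p}.
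$$

The last step uses Eq. (S1). Integration gives $\langle(F^\dagger F)^p\rangle^{1/2p}\le Ce^{\mu t}$. The same two inequalities, with Eq. (S7), then show that every small $Y$ satisfies

$$
|M_{pq}[Y]|\le CN_0^{-1/2}e^{(p+q)\mu t}. \tag{S11}
$$

Define $M^0_{pq}[\bar X]$ in the same way from the stationary process (S9), using $c=x+yb$ and $c^+=x^*+y^*b^+$. By Itô's formula it obeys Eq. (S10) with $\mathcal L_0$ in place of $\mathcal L^\dagger$.

For each monomial in $b^\dagger,b$ up to a given degree, attach the power of $A$ or $A^\dagger$ that makes its charge $q-p$. Collect the differences $M_{pq}-M^0_{pq}$ of these monomials in a vector $\mathbf E_{pq}$. We show by induction on $p+q$ that $\mathbf E_{pq}=O(N_0^{-1/2})$, for every degree and uniformly in $t\le t_1$.

For $p=q=0$, stationarity gives $\mathcal L_0\mathbf E_{00}=O(N_0^{-1/2})$. The component for $X=1$ vanishes, and $\mathcal L_0$ is invertible modulo constants. The claim follows.

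For $p+q\ge1$, Eqs. (S10) and (S11) and the induction hypothesis give

$$
\dot{\mathbf E}_{pq}=\mathcal L_0\mathbf E_{pq}+O(N_0^{-1/2}e^{\mu t}),\qquad \mathbf E_{pq}(-\infty)=0 .
$$

The matrix $e^{\mathcal L_0t}$ is bounded for $t\ge0$, and the source is integrable. This completes the induction.

Finally, take $t_1=\tau\ge0$ and $k(t)=h(-t)+e^{i\varphi}h(\tau-t)$, with $h=0$ at negative arguments. Then $F(t_1)=f(0)+e^{i\varphi}f(\tau)$. The average of $U_2$ over $\varphi$ is

$$
2\langle f^{\dagger2}f^2\rangle+4\langle f^\dagger(0)f^\dagger(\tau)f(\tau)f(0)\rangle ,
$$

and the first term is obtained from $k(t)=h(-t)$. The numerator and denominator of $g^{(2)}(\tau)$ thus equal their values for the process (S9), up to $O(N_0^{-1/2})$. The limiting intensity $|x\hat h(0)|^2+|y|^2n(0)$ is bounded away from zero on the whole sphere. Wick's theorem now gives Eq. (6), with the spectra computed below.

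## S3. Spectra and optimal filters

Fourier transformation of Eq. (S9) gives

$$
\begin{pmatrix}I(\omega)&K(\omega)\\K^*(\omega)&I(-\omega)\end{pmatrix}=\chi D\chi^\dagger,\qquad
\chi=\frac1{d(\omega)}\begin{pmatrix}z^*-i\omega&i\lambda\\-i\lambda&z-i\omega\end{pmatrix},\qquad
D=\begin{pmatrix}G&i\lambda\\-i\lambda&G\end{pmatrix}. \tag{S12}
$$

The entries are Eq. (8), and the determinant is Eq. (11).

Suppose $R\le1$. Then $D\ge0$, so the noise can be realized with $\xi^+=\xi^*$. Equation (S9) then describes a classical random field. In particular $r\le1$, and Eq. (9) gives $1\le g^{(2)}(0)\le3$.

Suppose $R>1$, and define $r_\omega=|K(\omega)|/\sqrt{I(\omega)I(-\omega)}$. Equations (8) and (11) give

$$
r_\omega^2=1+(R^2-1)\Lambda(\omega),\qquad
\Lambda(\omega)=\frac{|d(\omega)|^2}{\big(|z|^2+\omega^2+\lambda^2+\kappa\lambda^2/G\big)^2-4\Delta^2\omega^2}. \tag{S13}
$$

The identity

$$
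(|z|^2+\omega^2+\lambda^2)^2-4\Delta^2\omega^2-|d(\omega)|^2=4\lambda^2|z|^2
$$

shows that $0<\Lambda<1$. Also $\Lambda\to1$ as $|\omega|\to\infty$. Thus $1<r_\omega<R$ and $\sup_\omega r_\omega=R$. For any filter, the Cauchy–Schwarz inequality gives

$$
|m(0)|<R\int\frac{d\omega}{2\pi}|\hat h(\omega)\hat h(-\omega)|\sqrt{I(\omega)I(-\omega)}\le R\,n(0).
$$

To approach this bound, choose $\omega_1>0$ and the two-line filter

$$
h(t)=e^{-Bt}\Big[\frac{e^{-i\omega_1t}}{\sqrt{I(\omega_1)}}+\frac{e^{i\omega_1t}}{\sqrt{I(-\omega_1)}}\Big].
$$

It is admissible, since ${\rm Re}\,\hat h(0)>0$. As $B\to0$, we have $Bn(0)\to1$ and $B|m(0)|\to r_{\omega_1}$. Hence $r$ comes arbitrarily close to $R$ but never reaches it. The union of the nested intervals (10) is therefore Eq. (12).

A single narrow line at the condensate frequency is already close to optimal. It gives $r_0^2=1+(R^2-1)\Lambda(0)$, and Eq. (4) implies $\sqrt{\Lambda(0)}>8/(10+\kappa/G)$.

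For unfiltered light, the case $p=q=0$ of Sec. S2 gives Eq. (9) with $r=|m_s|/n_s$. The stationary moments of Eq. (S9) are

$$
2n_s+1=\frac{1+2G/\kappa}{1-\lambda^2/|z|^2},\qquad m_s=\frac{i\lambda(2n_s+1)}{2z}. \tag{S14}
$$

Thus $|m_s|>n_s$ if and only if $\lambda/|z|>2G/\kappa$. Since $|z|>3\lambda$, this requires $\kappa>6G$.

For one etalon, $h=e^{-Bt}$, the quantities $Bn(0)$ and $Bm(0)$ are Laplace transforms of the stationary correlations of Eq. (S9), with the real part taken for $n$. They give

$$
n(0)=\frac{(B+\kappa)n_s-G/2}{B\,(|B+z|^2-\lambda^2)},\qquad m(0)=\frac{(B+\kappa)m_s-i\lambda/2}{B\,(|B+z|^2-\lambda^2)}. \tag{S15}
$$

For two identical etalons, $h=te^{-Bt}$, apply $-(2B)^{-1}\partial_B$ to both expressions. In the example of the main text, $n_s\simeq10.7$ and $|m_s|\simeq2.80$. At $B=G$ this gives $B^4n(0)\simeq1.95\times10^{-4}$ and $B^4|m(0)|\simeq1.67\times10^{-3}$, so $r\simeq8.56$. At unit peak transmission the photon flux is $\eta\Gamma(1+u)B^4n(0)$.

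Lastly, add the spin noise $(\sigma/N_0)\mathcal D[2S_3]$ to Eq. (1). It adds $2\sigma\ell_3^2$ to $\mathcal A$, which contributes $-\sigma$ to $\mathcal Ae$ at the unstable pole, so Sec. S1 still holds. In Sec. S2 it adds $\frac\sigma2(\partial_b+\partial_{b^+})^2$ to $\mathcal L_0$, and hence $\sigma$ to every entry of $D$. Then $\det D=G(G+2\sigma)-\lambda^2$. If this determinant is nonnegative, the light is classical. If it is negative, Eq. (S12) gives $r_\omega>1$ at every frequency, and a narrow filter yields antibunching.
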